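\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\bN{\mathbb N} \def\bR{\mathbb R} \def\bZ{\mathbb Z}
\def\bm{\mathbf m} \def\br{\mathbf r} \def\bs{\mathbf s}
\def\bt{\mathbf t} \def\bu{\mathbf u} \def\bx{\mathbf x}
\def\bz{\mathbf z} \def\bzero{\mathbf 0}
\def\balp{{\boldsymbol\alpha}} \def\bgam{{\boldsymbol\gamma}}
\def\blam{{\boldsymbol\lambda}} \def\brho{{\boldsymbol\rho}}
\def\bome{{\boldsymbol\omega}} \def\bxi{{\boldsymbol\xi}}
\def\cG{\mathcal G} \def\cH{\mathcal H} \def\cP{\mathcal P}
\def\fB{\mathfrak B} \def\fC{\mathfrak C}
\def\eps{\varepsilon} \def\rd{\,\mathrm d} \def\ri{\mathrm i}
\def\le{\leqslant} \def\ge{\geqslant}

\begin{document}

\title[Smooth discrepancy with one derivative]{Smooth discrepancy with one
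derivative: a two-sided local-to-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $\balp\in\bR^d$, we find the order of magnitude of the running
maximum of the smooth discrepancy of $(n\balp \bmod 1)$, with constants
independent of $\balp$. Chow and Technau obtained an upper bound when the
multiplicative approximation rate of $\balp$ is doubling, for
positive-definite weights with at least three derivatives. We need no
diophantine hypothesis, no positivity, and only one derivative, which may lie
in the Hardy space $\cH^1$. The bound is false if $\cH^1$ is replaced by
$L^1$, or if the derivative is replaced by H\"older continuity of every order
below one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplicative approximation and uniform distribution}

Write $\|x\|$ for the distance from $x$ to $\bZ$. A small value of
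$m\|m\alpha\|$ causes the multiples of $\alpha$ to cluster modulo one. For
$\balp\in\bR^d$, the same role is played by $H(\bm)\|\bm\cdot\balp\|$, where
$\bzero\ne\bm\in\bZ^d$ and
\[
H(\bx)=\prod_i\max\{1,|x_i|\}.
\]
We use this height in all dimensions, including dimension one. In its dual
form \cite{CSD}, Littlewood's conjecture predicts that
$\inf_{\bm\ne\bzero}H(\bm)\|\bm\cdot\balp\|=0$ whenever $d\ge2$.

Beck \cite{Beck} showed that the rate of approximation in this problem governs
the discrepancy of the Kronecker sequence $(n\balp\bmod 1)$, for almost all
$\balp$. Chow and Technau \cite{CT} discovered that smoothing leads to a
local-to-global principle for individual $\balp$.

\subsection{Smooth discrepancy}

Put $k=d+1$, where $d\ge1$. A \emph{weight} is a tuple
$\bome=(\omega_1,\ldots,\omega_k)$ of bounded, measurable functions
$\bR\to\bR$ that vanish outside $[-2,2]$. Set
\[
e(x)=e^{2\pi\ri x},\qquad
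\widehat\omega_i(y)=\int_\bR\omega_i(x)e(-xy)\rd x,\qquad
\fC(\bome)=\prod_{i\le k}\widehat\omega_i(0).
\]
For $N\ge1$ and a box $\fB=(\bgam;\brho)\in\bR^d\times(0,1/2)^d$, let
\[
D_\bome(\fB;N)=\sum_{a_1,\ldots,a_d,n\in\bZ}\omega_k\Big(\frac nN\Big)
\prod_{i\le d}\omega_i\Big(\frac{a_i+n\alpha_i-\gamma_i}{\rho_i}\Big)
-\fC(\bome)\rho_1\cdots\rho_dN.
\]
The \emph{smooth discrepancy} is $D_\bome(\balp;N)=\sup_\fB|D_\bome(\fB;N)|$.
As in \cite{CT}, the class $\cG_{k,\ell}$ consists of the weights with
$\omega_i\in C^\ell$, $\omega_i\ge0$, $\widehat\omega_i\ge0$ and
$\widehat\omega_i(0)>0$ for all $i$.

Let $\phi:[1,\infty)\to[1,\infty)$ be non-decreasing. We take it to be
continuous, so that $L(N)\phi(L(N))=N$ defines $L(N)\ge1$ for every
$N\ge\phi(1)$. Consider the condition
\begin{equation}\label{dio}
\|\bm\cdot\balp\|>\frac1{H(\bm)\phi(H(\bm))}\qquad(\bzero\ne\bm\in\bZ^d).
\end{equation}

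\begin{thm}[Chow--Technau {\cite[Theorem 1.7]{CT}}]\label{CTthm}
Assume \eqref{dio}, and that
$\kappa=\limsup_{x\to\infty}\phi(2x)/\phi(x)$ is finite. If
$\bome\in\cG_{k,\ell}$ and $\ell>2+2\log_2\kappa$, then
\begin{equation}\label{CTbound}
D_\bome(\balp;N)\ll\phi(L(N))\qquad(N\ge\phi(1)).
\end{equation}
\end{thm}

They also proved a lower bound for infinitely many $N$, when the inequality in
\eqref{dio} is reversed infinitely often \cite[Theorem 1.8]{CT}.
Theorem~\ref{CTthm} requires at least three derivatives, and more as $\phi$
grows faster. It does not apply if $\phi$ grows faster than every polynomial.

\subsection{A two-sided local-to-global principle}

In place of $\phi$, we work with
\[
\Phi_\balp(N)=\max_{\bzero\ne\bm\in\bZ^d}
\frac{\min\{N,\|\bm\cdot\balp\|^{-1}\}}{H(\bm)},
\]
where $0^{-1}=\infty$. This function is non-decreasing, and
$1\le\Phi_\balp(N)\le N$. On separating the cases $H(\bm)\le L(N)$ and
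$H(\bm)>L(N)$, we see that \eqref{dio} implies
\begin{equation}\label{compare}
\Phi_\balp(N)\le\phi(L(N)).
\end{equation}

An \emph{atom} is a measurable function $a:\bR\to\bR$, supported on a bounded
interval $I$, with $|a|\le1/|I|$ and $\int a=0$. The real Hardy space $\cH^1$
consists of the sums $\sum c_ja_j$ of atoms with $\sum|c_j|<\infty$, and is
normed by the infimum of $\sum|c_j|$; see \cite{Coifman}. We call $\bome$ a
\emph{Hardy weight} if each $\omega_i$ is absolutely continuous on $\bR$ and
$\omega_i'\in\cH^1$. Weights with Lipschitz components plainly qualify. So do
those with components in $W^{1,p}(\bR)$ for some $p>1$; see
\cite[Chapter III]{Stein}.

\begin{thm}\label{main}
Let $\bome$ be a Hardy weight. Then, for all $\balp\in\bR^d$ and $N\ge1$,
\begin{equation}\label{upper}
D_\bome(\balp;N)\ll_\bome\Phi_\balp(N).
\end{equation}
The implied constant is $O_d(\prod_i\|\omega_i'\|_{\cH^1})$. If
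$\fC(\bome)\ne0$ then, for all $\balp\in\bR^d$ and $N\ge N_0(\bome)$,
\begin{equation}\label{twosided}
\max_{M\in\bN,\ M\le N}D_\bome(\balp;M)\asymp_\bome\Phi_\balp(N).
\end{equation}
\end{thm}

\begin{cor}\label{cor}
For any $\phi$ as above, \eqref{dio} implies \eqref{CTbound} for every Hardy
weight, and in particular for every $\bome\in\cG_{k,\ell}$ with $\ell\ge1$.
For a Hardy weight with $\fC(\bome)\ne0$, a vector $\balp$ satisfies
\eqref{CTbound} if and only if it satisfies \eqref{dio} with $C\phi(Cx)$ in
place of $\phi(x)$, for some $C\ge1$.
\end{cor}

For instance, if $\phi(x)\asymp x^\sigma$ then one derivative gives
$D_\bome(\balp;N)\ll N^{\sigma/(1+\sigma)}$, whereas Theorem~\ref{CTthm} asks
for more than $2+2\sigma$. If $\phi(x)=e^x$ then we obtain the bound
$N/\log N$.

\subsection{How much smoothing is needed?}

We can dispense with smoothing in $n$ if the other components are slightly
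more regular. Suppose that, for some $\eps>0$,
\begin{equation}\label{decay}
\omega_i\text{ is continuous and }\ \widehat\omega_i(y)\ll H(y)^{-1-\eps}
\qquad(1\le i\le d).
\end{equation}
This holds for tent functions, and for functions with a H\"older continuous
derivative.

\begin{thm}\label{cutoff}
Let $\bome$ be a weight satisfying \eqref{decay}, with $\omega_k$ of bounded
variation. Then \eqref{upper} holds, and so does \eqref{twosided} if
$\fC(\bome)\ne0$.
\end{thm}

The choice $\omega_k=1_{(0,1]}$ gives the ordinary sum over $1\le n\le N$. The
next result shows that the amount of smoothness in Theorems \ref{main} and
\ref{cutoff} is the right one, in every dimension, even when $\kappa=1$.

\begin{thm}\label{sharp}
There exist $C\ge1$ and $\balp\in\bR^d$ satisfying \eqref{dio} with
$\phi(x)=C(\log3x)^k$, such that $D_\bome(\balp;N)/(\log3N)^k$ is unbounded on
$\bN$ for some weight of each of the following kinds:
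\begin{enumerate}[(a)]
\item $\bome\in\cG_{k,0}$, with $\omega_1$ H\"older continuous of every order
below $1$ and $\omega_2,\ldots,\omega_k\in C^\infty$;
\item $\omega_1,\ldots,\omega_d\in C^1$ and $\omega_k=1_{(0,1]}$;
\item $\omega_1,\ldots,\omega_d\in C^1$ and $\omega_k$ absolutely continuous.
\end{enumerate}
\end{thm}

Thus, the local-to-global principle holds throughout $\cG_{k,\ell}$ if and
only if $\ell\ge1$. It holds for all $W^{1,p}$ weights if and only if $p>1$.

At a single value of $N$, the order of magnitude depends on the decay of
$\widehat\omega_k$. When this decay is regular, we can remove the maximum over
$M$ from \eqref{twosided}.

\begin{thm}\label{pointwise}
Let $\bome$ be a weight satisfying \eqref{decay} and $\fC(\bome)\ne0$. Suppose
that $\omega_k$ is continuous and $0<\widehat\omega_k(y)\asymp H(y)^{-\tau}$,
where $\tau>1$. Then, for all $\balp\in\bR^d$ and $N\ge1$,
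\[
D_\bome(\balp;N)\asymp_\bome\max_{\bzero\ne\bm\in\bZ^d}
\frac N{H(\bm)\,H(N\|\bm\cdot\balp\|)^{\tau}}.
\]
\end{thm}

Each $\cG_{k,\ell}$ contains such weights: take a $C^\infty$ member, and
multiply its last component by the Bessel potential kernel of order
$\tau>\ell+1$.

\subsection{Smooth discrepancy of unimodular lattices}

Our main estimate concerns an arbitrary unimodular lattice
$\Lambda\subset\bR^k$, and boxes of any shape. This setting was proposed in
\cite[\S5.3]{CT}. For $\bz\in\bR^k$ and $\bs\in(0,\infty)^k$, put
$V(\bs)=s_1\cdots s_k$ and
\[
E_\bome(\bz,\bs)=\sum_{\bx\in\Lambda}\prod_{i\le k}
\omega_i\Big(\frac{x_i-z_i}{s_i}\Big)-\fC(\bome)V(\bs).
\]
With $\Lambda^*$ the dual lattice, define
\[
R(\bs)=\min_{\bzero\ne\blam\in\Lambda^*}H(s_1\lambda_1,\ldots,s_k\lambda_k),
\qquad
\Phi_\Lambda(\bs)=\frac{V(\bs)}{R(\bs)}
=\max_{\bzero\ne\blam\in\Lambda^*}\prod_{i\le k}\min\{s_i,|\lambda_i|^{-1}\}.
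\]
Both functions are non-decreasing in each $s_i$. Since their product is
$V(\bs)$, they are continuous. Write $\br\preccurlyeq\bs$ if $0<r_i\le s_i$
for all $i$.

\begin{thm}\label{lattice}
Let $\bome$ be as in Theorem \ref{main} or Theorem \ref{cutoff}, and suppose
that $R(\bs)\ge2$. Then
\[
\sup_{\bz\in\bR^k,\ \br\preccurlyeq\bs}|E_\bome(\bz,\br)|
\ll_\bome\Phi_\Lambda(\bs).
\]
For Hardy weights, the implied constant is
$O_k(\prod_i\|\omega_i'\|_{\cH^1})$. If $\fC(\bome)\ne0$, then $\ll_\bome$ can
be replaced by $\asymp_\bome$.
\end{thm}

Under the diophantine hypothesis of \cite[Theorem 1.13]{CT}, we have
$R(1,\ldots,1,N)\ge L(N)$. That theorem therefore also holds for all
$\ell\ge1$, without doubling.

\subsection{Methods and related work}

The quantity $R(\bs)$ is a Zaremba index, and Lemma~\ref{packing} below is a
standard tool in the study of lattice rules \cite[Chapter 5]{Nie}. Dick,
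Pillichshammer, Suzuki, Ullrich and Yoshiki \cite{DPSUY} use this index to
bound the integration error of Kronecker lattices in spaces of mixed
smoothness. Closer to our problem is Temlyakov's fixed volume discrepancy
\cite{Tem}. Rubtsova, Ryutin and Temlyakov \cite{RRT} bound it for Korobov
point sets in terms of the index, uniformly over translates, for B-splines of
order at least two. For $d=1$ and badly approximable $\alpha$, there are
related endpoint estimates for the cohomological equation, due to Herman and
Meyer; see \cite{Herman}.

The upper bounds in \cite{CT,RRT} estimate Fourier coefficients one at a time.
With a single derivative this leads to the divergent series $\sum1/H(\bxi)$,
taken over a lattice. Instead, we split off the largest coordinate of each
frequency and apply Cauchy--Schwarz. The gain comes from the fact that few
frequencies of a given height have nearly the same largest coordinate. This
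settles the Lipschitz case uniformly over all boxes, and that uniformity lets
us sum over atoms. From \cite{CT} we borrow the inflation of small boxes, as
well as the use of a single frequency for lower bounds. The Riesz product in
\S\ref{SharpProof} is of the kind used by Salem and Zygmund \cite{SZ} and by
Hal\'asz \cite{Halasz}.

\subsection*{Organisation}

The key Fourier estimate is in \S\ref{prep}. We prove Theorem~\ref{lattice} in
\S\ref{LatticeProof}, and turn to Kronecker sequences in \S\ref{Kronecker}.
The counterexamples occupy \S\ref{SharpProof}. In \S\ref{remarks}, we discuss
Littlewood's conjecture and show that \cite[Conjecture 1.18]{CT} is false as
stated.

\section{The geometry of numbers and product weights}\label{prep}

In this section, implied constants depend only on $k$. Boxes are closed and
axis-parallel.

\begin{lem}\label{packing}
Let $R\ge2$, and let $\Gamma\subset\bR^n$ satisfy $H(\bxi-\bxi')\ge R$ for all
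distinct $\bxi,\bxi'\in\Gamma$. Consider a box of volume $A$ whose sides have
length at least $1$. It contains at most one point of $\Gamma$ if $A<R$, and
at most $2^{n+1}A/R$ points otherwise.
\end{lem}

\begin{proof}
The difference of two points of the box has height at most $A$, which gives
the first claim. If $A\ge R$ and the side lengths are $A_i$, choose
$A_i'\in[1,A_i]$ with product $R/2$. The box is covered by
$\prod_i\lceil A_i/A_i'\rceil\le2^{n+1}A/R$ boxes with side lengths $A_i'$,
and the first claim applies to each of these.
\end{proof}

A \emph{bump} is a $1$-Lipschitz function $\bR\to\bR$ that vanishes outside
$[-3,3]$.

\begin{prop}\label{key}
Let $R\ge2$, and let $\Gamma\subset\bR^k$ be a lattice whose non-zero points
have height at least $R$. If $u_1,\ldots,u_k$ are bumps, then
\[
\sum_{\bzero\ne\bxi\in\Gamma}\prod_{i\le k}|\widehat u_i(\xi_i)|\ll\frac1R.
\]
\end{prop}

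\begin{proof}
For $n\in\bZ$, put $b_i(n)=\sup_{n\le y\le n+1}H(y)|\widehat u_i(y)|$. We have
$H(y)|\widehat u_i(y)|\le|\widehat u_i(y)|+|\widehat{u_i'}(y)|$. For
$h\in\{u_i,u_i'\}$, the fundamental theorem of calculus and Plancherel's
theorem give
\[
\sum_{n\in\bZ}\sup_{[n,n+1]}|\widehat h|^2
\le2\int_\bR\big(|\widehat h|^2+|(\widehat h)'|^2\big)
=2\int_{-3}^3(1+4\pi^2x^2)h(x)^2\rd x\ll1.
\]
Therefore
\begin{equation}\label{l2}
\sum_{n\in\bZ}b_i(n)^2\ll1\qquad(1\le i\le k).
\end{equation}

Let $j\ge0$ be an integer, put $X=2^jR$, and consider
\[
S=\{\bxi\in\Gamma:\ X\le H(\bxi)<2X,\ \ |\xi_k|=\max_i|\xi_i|\}.
\]
The points of $S$ with prescribed
$\lfloor\xi_1\rfloor,\ldots,\lfloor\xi_d\rfloor$ lie in a box of volume $4X$.
By Lemma~\ref{packing} there are $O(2^j)$ of them, so \eqref{l2} yields
\begin{equation}\label{first}
\sum_{\bxi\in S}\prod_{i\le d}b_i(\lfloor\xi_i\rfloor)^2\ll2^j.
\end{equation}

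We do better in the last coordinate. If $\bxi\in S$ then $|\xi_k|\ge X^{1/k}$,
whence $H(\xi_1,\ldots,\xi_d)\le2X^{1-1/k}$. Put $Y=X^{1/k^2}$, and define
positive integers $n_1,\ldots,n_d$ by $Y^{n_i-1}\le H(\xi_i)<Y^{n_i}$. Then
\[
Y^{n_1+\cdots+n_d}\le2X^{1-1/k}Y^{k-1}=2X^{1-1/k^2}\le X^2.
\]
In particular $n_1+\cdots+n_d\le2k^2$, so only $O(1)$ tuples
$(n_1,\ldots,n_d)$ occur. If we prescribe this tuple and
$\lfloor\xi_k\rfloor$, then $\bxi$ is confined to a box of volume
$O(X^{1-1/k^2})$ with sides at least $1$. By Lemma~\ref{packing}, the number
of $\bxi\in S$ with a given value of $\lfloor\xi_k\rfloor$ is therefore
\[
\ll1+X^{1-1/k^2}/R\ll2^{j(1-1/k^2)}.
\]
Using \eqref{l2} again, we obtain
\begin{equation}\label{second}
\sum_{\bxi\in S}b_k(\lfloor\xi_k\rfloor)^2\ll2^{j(1-1/k^2)}.
\end{equation}

By \eqref{first}, \eqref{second} and Cauchy--Schwarz,
\[
\sum_{\bxi\in S}\prod_{i\le k}|\widehat u_i(\xi_i)|
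\le\frac1X\sum_{\bxi\in S}\prod_{i\le k}b_i(\lfloor\xi_i\rfloor)
\ll\frac{2^{-j/(2k^2)}}R.
\]
The same holds when any other coordinate is the largest. Summing over $j$
finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{lattice}}\label{LatticeProof}

Fix $\bs$ with $R(\bs)\ge2$. We abbreviate $\Phi=\Phi_\Lambda(\bs)$, and write
$\cP_\br=\prod_i[-r_i,r_i]$.

\subsection{Poisson summation and inflation}

The definition of $E_\bu$ makes sense for any tuple $\bu$ of bounded,
measurable, compactly supported functions. As a function of $\bz$, it is
$\Lambda$-periodic with mean zero, and unfolding gives
\begin{equation}\label{coeff}
\int_{\bR^k/\Lambda}E_\bu(\bz,\br)e(\blam\cdot\bz)\rd\bz
=V(\br)\prod_{i\le k}\widehat u_i(r_i\lambda_i)
\qquad(\bzero\ne\blam\in\Lambda^*).
\end{equation}
Hence, if the $u_i$ are continuous then
\begin{equation}\label{poisson}
|E_\bu(\bz,\br)|\le V(\br)\sum_{\bzero\ne\bxi\in\Gamma_\br}
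\prod_{i\le k}|\widehat u_i(\xi_i)|,
\qquad\text{where }\Gamma_\br=\mathrm{diag}(\br)\Lambda^*.
\end{equation}
The least height of a non-zero point of $\Gamma_\br$ is $R(\br)$.

\begin{lem}\label{bumps}
Let $\br\preccurlyeq\bs$. The following hold, with constants depending only on
$k$.
\begin{enumerate}[(i)]
\item If $u_1,\ldots,u_k$ are bumps, then $E_\bu(\bz,\br)\ll\Phi$.
\item Each translate of $\cP_\br$ contains $O(V(\br)+\Phi)$ points of
$\Lambda$.
\item If $R(\br)<2$, then $V(\br)\le2\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
First suppose that $R(\br)\ge2$. Then \eqref{poisson} and
Proposition~\ref{key} give $E_\bu(\bz,\br)\ll\Phi_\Lambda(\br)\le\Phi$, which
is (i). The choice $u_i(x)=\max\{0,2-|x|\}$ gives (ii).

Now suppose that $R(\br)<2$. By continuity, some $\bt$ on the segment from
$\br$ to $\bs$ has $R(\bt)=2$. Then
$V(\br)\le V(\bt)=2\Phi_\Lambda(\bt)\le2\Phi$, proving (iii). By the first
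case, each translate of $\cP_\bt$ contains $O(\Phi)$ lattice points, and (ii)
follows. Since $\cP_{3\br}$ is covered by $3^k$ translates of $\cP_\br$, both
terms in the definition of $E_\bu(\bz,\br)$ are $O(\Phi)$.
\end{proof}

\subsection{Hardy weights: summing over atoms}

Let $\omega$ be a component of a Hardy weight. Write $\omega'=\sum c_ja_j$,
where $a_j$ is an atom on $I_j$ and $\sum|c_j|\le2\|\omega'\|_{\cH^1}$. The
primitive $A_j(x)=\int_{-\infty}^xa_j$ vanishes outside $I_j$, is bounded by
$1$, and is $|I_j|^{-1}$-Lipschitz. Let $\chi$ be the trapezoidal function
equal to $1$ on $[-2,2]$ and to $0$ outside $[-3,3]$. Then
$\omega=\chi\omega=\sum c_j\chi A_j$.

If $|I_j|\le1$, let $y_j$ be the centre of $I_j$ and let $\delta_j=|I_j|$.
Otherwise, let $y_j=0$ and $\delta_j=1$. In both cases $\chi A_j$ is
$(2/\delta_j)$-Lipschitz and vanishes for $|x-y_j|>3\delta_j$. Thus
\[
\omega(x)=\sum_j2c_j\,u_j\Big(\frac{x-y_j}{\delta_j}\Big),
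\]
where the $u_j$ are bumps and $0<\delta_j\le1$. This series converges
absolutely and uniformly, and all of its terms vanish outside $[-3,3]$.

We expand each $\omega_i$ in this way. Then $E_\bome(\bz,\br)$ becomes a
linear combination of terms $E_\bu(\bz',\br')$, where $\bu$ is a tuple of
bumps and $\br'\preccurlyeq\br\preccurlyeq\bs$. The absolute values of the
coefficients sum to at most $4^k\prod_i\|\omega_i'\|_{\cH^1}$. The upper bound
now follows from Lemma~\ref{bumps}(i).

\subsection{One sharp cutoff}

Let $\bome$ be as in Theorem~\ref{cutoff}, and put $R=R(\br)$. If $R<2$, then
parts (ii) and (iii) of Lemma~\ref{bumps} suffice, as the $\omega_i$ are
bounded. Suppose that $R\ge2$, and set
\[
v(x)=R\int_0^{1/R}\omega_k(x+y)\rd y.
\]
This function is continuous and has the same integral as $\omega_k$. Bounded
variation gives $\widehat\omega_k(y)\ll H(y)^{-1}$, so
\[
\widehat v(y)\ll H(y)^{-1}\min\{1,R/H(y)\}.
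\]

On $[n/R,(n+1)/R]$, the difference $|\omega_k-v|$ is at most the variation of
$\omega_k$ on $[n/R,(n+2)/R]$. These variations have a bounded sum over
$n\in\bZ$. By Lemma~\ref{bumps}(ii), applied to $(r_1,\ldots,r_d,r_k/R)$, the
region
\[
|x_i-z_i|\le2r_i\quad(i\le d),\qquad
\frac nR\le\frac{x_k-z_k}{r_k}\le\frac{n+1}R
\]
contains $O(V(\br)/R+\Phi)=O(\Phi)$ lattice points. Replacing $\omega_k$ by
$v$ therefore changes $E_\bome(\bz,\br)$ by $O(\Phi)$.

We now apply \eqref{poisson} to $\bu=(\omega_1,\ldots,\omega_d,v)$. Group the
non-zero $\bxi\in\Gamma_\br$ according to the integers $n_i\ge0$ with
$2^{n_i}\le H(\xi_i)<2^{n_i+1}$, and put $\nu=n_1+\cdots+n_d$. Each group lies
in a box of volume $2^{\nu+n_k+2k}$ that also contains the origin. By
Lemma~\ref{packing}, the group is empty unless $n_k\ge\log_2R-\nu-2k$, and it
has $O(2^{\nu+n_k}/R)$ elements. Hence
\begin{align*}
E_\bu(\bz,\br)&\ll\frac{V(\br)}R\sum_{n_1,\ldots,n_d\ge0}2^{-\eps\nu}
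\sum_{n_k\ge\log_2R-\nu-2k}\min\{1,2^{-n_k}R\}\\
&\ll\Phi\sum_{n_1,\ldots,n_d\ge0}2^{-\eps\nu}(\nu+1)\ll\Phi.
\end{align*}

\subsection{The lower bound}

For any weight with $\fC(\bome)\ne0$, there exists $c\in(0,1/2)$ such that
\begin{equation}\label{nearzero}
|\widehat\omega_i(y)|\ge c\qquad(|y|\le c,\quad1\le i\le k).
\end{equation}
Take $\blam$ attaining the maximum in $\Phi_\Lambda(\bs)$, and put
$r_i=c\min\{s_i,|\lambda_i|^{-1}\}$. Then \eqref{coeff} gives
$\sup_\bz|E_\bome(\bz,\br)|\ge c^{2k}\Phi$. Theorem~\ref{lattice} is proved.

\section{Proofs of Theorems \ref{main}, \ref{cutoff} and \ref{pointwise}}
\label{Kronecker}

\subsection{The upper bound \eqref{upper}}

Consider the lattice
\[
\Lambda=\{(\mathbf a+n\balp,n):\mathbf a\in\bZ^d,\ n\in\bZ\},
\]
whose dual consists of the points $(\bm,m_0-\bm\cdot\balp)$ with
$(\bm,m_0)\in\bZ^k$. We have $D_\bome(\fB;N)=E_\bome((\bgam,0),(\brho,N))$.
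Take $\bs=(1,\ldots,1,N)$. The non-zero dual points with $\bm=\bzero$
contribute at most $1$ to the maximum defining $\Phi_\Lambda(\bs)$, so
$\Phi_\Lambda(\bs)=\Phi_\balp(N)$.

If $R(\bs)\ge2$, we apply Theorem~\ref{lattice}. Otherwise
$\Phi_\balp(N)>N/2$, and we use the trivial bound
$D_\bome(\balp;N)\ll_dN\prod_i\sup|\omega_i|$. For Hardy weights,
$\sup|\omega_i|\le\|\omega_i'\|_{\cH^1}$, so the constant is as stated.

\subsection{The lower bound in \eqref{twosided}}

For $M\ge1$, put $K_M(x)=\sum_n\omega_k(n/M)e(nx)$. For any weight and any
non-zero $\bm\in\bZ^d$, unfolding gives
\begin{equation}\label{toruscoeff}
\int_{[0,1]^d}D_\bome((\bgam;\brho);M)e(\bm\cdot\bgam)\rd\bgam
=K_M(\bm\cdot\balp)\prod_{i\le d}\rho_i\widehat\omega_i(\rho_im_i).
\end{equation}
If $\fC(\bome)\ne0$, we choose $\rho_i=c/H(m_i)$ with $c$ as in
\eqref{nearzero}, and find that
\begin{equation}\label{onefreq}
D_\bome(\balp;M)\gg|K_M(\bm\cdot\balp)|/H(\bm).
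\end{equation}

In Theorems \ref{main} and \ref{cutoff}, the function $\omega_k$ has bounded
variation, whence $K_M(x)=M\widehat\omega_k(0)+O(1+M^2\|x\|)$. Thus, there
exist $N_0\in\bN$ and $c_1\in(0,1)$, depending only on $\bome$, such that
\begin{equation}\label{Klarge}
|K_M(x)|\gg M\qquad(N_0\le M\le c_1/\|x\|).
\end{equation}
Let $N\ge N_0$, and let $\bm$ attain the maximum in $\Phi_\balp(N)$. Put
$T=\min\{N,\|\bm\cdot\balp\|^{-1}\}$ and $M=\lfloor c_1T\rfloor$. If
$M\ge N_0$, then \eqref{onefreq} and \eqref{Klarge} give
\[
D_\bome(\balp;M)\gg T/H(\bm)=\Phi_\balp(N).
\]
If $M<N_0$, then $\Phi_\balp(N)\le T\ll1$. In this case, Dirichlet's theorem
supplies a positive integer $q\ll1$ with $\|q\alpha_1\|\le c_1/N_0$. Using the
frequency $(q,0,\ldots,0)$ in \eqref{onefreq}, we obtain
$D_\bome(\balp;N_0)\gg1$.

As $\Phi_\balp$ is non-decreasing, the other half of \eqref{twosided} follows
from \eqref{upper}. This proves Theorems \ref{main} and \ref{cutoff}.

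\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from \eqref{compare} and \eqref{upper}. More
generally, if \eqref{dio} holds for $C\phi(Cx)$ then
$\Phi_\balp(N)\le C\phi(L(N))$, as one sees by comparing $CH(\bm)$ with
$L(N)$.

Conversely, assume \eqref{CTbound}. Since $\phi\circ L$ is non-decreasing and
at least $1$, \eqref{twosided} provides $C\ge1$ such that
$\Phi_\balp(N)<C\phi(L(N))$ for all $N\ge\phi(1)$. Given $\bm\ne\bzero$, take
$N=CH(\bm)\phi(CH(\bm))$, so that $L(N)=CH(\bm)$. Then
$\min\{N,\|\bm\cdot\balp\|^{-1}\}<N$, that is, $\|\bm\cdot\balp\|>1/N$.
\end{proof}

\subsection{Individual scales}

We now prove Theorem~\ref{pointwise}. Denote the maximum in its statement by
$\Psi$. Taking $\bm=(1,0,\ldots,0)$ shows that $\Psi\ge N^{1-\tau}$. By
Poisson summation,
\[
K_N(x)=N\sum_{n\in\bZ}\widehat\omega_k(N(n-x))\asymp N\,H(N\|x\|)^{-\tau},
\]
so the lower bound follows from \eqref{onefreq}.

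The same formula gives $K_N(0)=N\widehat\omega_k(0)+O(N^{1-\tau})$, so the
mean of $D_\bome(\fB;N)$ over $\bgam$ is $O(\Psi)$. For the other Fourier
coefficients, it suffices to show that
\begin{equation}\label{boxsum}
\sum_{\bm\ne\bzero,\ |m_i|\le A_i}K_N(\bm\cdot\balp)\ll A\Psi
\qquad(A_i\ge1,\quad A=A_1\cdots A_d).
\end{equation}
Indeed, by \eqref{decay} and \eqref{boxsum}, the coefficients
\eqref{toruscoeff} with $2^{n_i}\le H(\rho_im_i)<2^{n_i+1}$ for all $i$ have
absolute sum $O(2^{-\eps(n_1+\cdots+n_d)}\Psi)$, and this is summable.

Let $\delta$ be the least value of $\|\bm\cdot\balp\|$ over non-zero $\bm$
with $|m_i|\le2A_i$ for all $i$. It is attained at a vector of height at most
$2^dA$. The points $\bm\cdot\balp$ with $|m_i|\le A_i$, including the one with
$\bm=\bzero$, are $\delta$-separated modulo one. If $\delta\ge1/N$, the sum in
\eqref{boxsum} is therefore
\[
\ll N\sum_{j\ge1}(jN\delta)^{-\tau}\ll N(N\delta)^{-\tau}\le2^dA\Psi.
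\]

If $\delta<1/N$, let $R$ be the least height of a non-zero $\bm\in\bZ^d$ with
$\|\bm\cdot\balp\|\le1/N$. Then $N/\Psi\le R\le2^dA$. An arc of length $1/N$
contains $\bm\cdot\balp$ for $O(A/R)$ of the vectors $\bm$ in \eqref{boxsum}.
This follows from Lemma~\ref{packing} if $R\ge2$, and is trivial if $R<2$.
Summing over arcs bounds the sum by $O(NA/R)=O(A\Psi)$, as required.

\section{Proof of Theorem \ref{sharp}}\label{SharpProof}

\subsection{The choice of vector}

Let $\theta=[0;a_1,a_2,\ldots]$, where $a_j=\lceil10(j\log(j+2))^k\rceil$.
Denote its convergents by $p_j/q_j$, and put $\delta_j=q_j\theta-p_j$. For
$j\ge1$, we have $\log q_j\asymp j\log(j+2)$ and
\begin{equation}\label{cf}
10\le\frac{q_{j+1}}{q_j}\asymp a_j\asymp(\log q_j)^k,\qquad
\frac1{2q_{j+1}}<|\delta_j|<\frac1{q_{j+1}},\qquad
|\delta_{j+1}|\le\frac{|\delta_j|}{10}.
\end{equation}

Take $\alpha_1=\theta$ and $\phi(x)=C(\log3x)^k$, with $C$ large. Since
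$\|m\theta\|\ge|\delta_j|$ for $0<|m|<q_{j+1}$, the inequality \eqref{dio}
holds when $m_2=\cdots=m_d=0$. Any other $\bm$ violates it for a set of
$(\alpha_2,\ldots,\alpha_d)\in[0,1]^{d-1}$ of measure at most
$2/(H(\bm)\phi(H(\bm)))$. There are $O(X(\log3X)^{d-1})$ integer vectors of
height at most $X$, so these measures sum to $O(1/C)$. We may therefore choose
$\balp$ satisfying \eqref{dio}.

Fix a $C^\infty$ function $w\ge0$, supported on $[-2,2]$, with
$\widehat w\ge0$ and $\widehat w(0)=1$. We take $\omega_2=\cdots=\omega_d=w$
throughout. Setting $\rho_2=\cdots=\rho_d=1/4$ and averaging over
$\gamma_2,\ldots,\gamma_d$, we see that
\[
D_\bome(\balp;N)\ge4^{1-d}D_{(\omega_1,\omega_k)}(\theta;N).
\]
It remains to make the one-dimensional discrepancy on the right large.

\subsection{H\"older weights}

For (a), take $\omega_k=w$ and
\[
\omega_1(x)=w(x)\sum_{j\ge1}\frac j{q_j}\big(1+\cos(\pi q_jx/2)\big).
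\]
Both $\omega_1$ and $\widehat\omega_1$ are non-negative. As
$\sum_jjq_j^{\beta-1}$ converges for $\beta<1$, the function $\omega_1$ is
H\"older continuous of every order below $1$. Moreover,
$\widehat\omega_1(q_j/4)\ge j/(2q_j)$. For large $j$, apply the
one-dimensional case of \eqref{toruscoeff} with $\rho=1/4$, $m=q_j$ and
$M=\lfloor c_1q_{j+1}\rfloor$. By \eqref{Klarge} and \eqref{cf},
\[
D_{(\omega_1,\omega_k)}(\theta;M)\gg jq_{j+1}/q_j\gg j(\log3M)^k.
\]

\subsection{Uniform boundedness and a Riesz product}

Suppose that there is no example of kind (b), or none of kind (c). For
$N\in\bN$ and $\gamma\in\{0,1/2\}$, consider the bilinear form
\[
B_{N,\gamma}(u,v)=\sum_{a,n\in\bZ}v(n/N)\,u(4(a+n\theta-\gamma))
-\frac N4\widehat u(0)\widehat v(0).
\]
Here $u$ and $v$ vanish outside $[-2,2]$. We let $u$ range over the Banach
space of such $C^1$ functions, with norm $\|u'\|_\infty$. We claim that
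\begin{equation}\label{ubp}
B_{N,\gamma}(u,1_{(0,1]})\ll(\log3N)^k\|u'\|_\infty.
\end{equation}
In case (b), this is the uniform boundedness principle. In case (c), let $v$
range over the Banach space of absolutely continuous functions, with norm
$\|v'\|_1$. Two applications of the principle give
$B_{N,\gamma}(u,v)\ll(\log3N)^k\|u'\|_\infty\|v'\|_1$. We then let $v$ tend
pointwise to $1_{(0,1]}$ through trapezoidal functions with $\|v'\|_1=2$, and
obtain \eqref{ubp}.

Fix a smooth function $\psi$, supported on $[-1/2,1/2]$, such that
$\sum_{a\in\bZ}\psi(x+a/2)=1$. Let $f$ be a $1$-periodic $C^1$ function of
mean zero. Apply \eqref{ubp} to $u(y)=\psi(y/4)f(y/4+\gamma)$, and sum over
the two values of $\gamma$. The main terms cancel, leaving
\begin{equation}\label{birkhoff}
\sum_{n=1}^Nf(n\theta)\ll(\log3N)^k\|f'\|_\infty.
\end{equation}
This extends to complex-valued $f$, and we shall contradict it.

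Let $J$ be large, let $\sigma_j$ be the sign of $\delta_j$, and put
\[
P(x)=\prod_{j=1}^J\Big(1+\frac{\ri\sigma_j}{\sqrt J}\cos(2\pi q_jx)\Big)
=\sum_mP_me(mx).
\]
Then $|P|\le(1+1/J)^{J/2}<2$. The frequencies are the sums
$m=\sum_j\eps_jq_j$ with $\eps_j\in\{0,\pm1\}$, and these are distinct by
\eqref{cf}. Hence $P_0=1$, $P_{\pm q_j}=\ri\sigma_j/(2\sqrt J)$, and
$|P_m|\le1$ for all $m$. Let $f$ be the primitive of $P-1$ with mean zero, so
that $\|f'\|_\infty\le3$. Define
\[
U(x)=\sum_{m\ne0}U_me(mx),\qquad U_m=\frac{P_m}{2\pi\ri m(1-e(-m\theta))}.
\]
Then $f(x)=U(x)-U(x-\theta)$, so the sum in \eqref{birkhoff} equals
$U(N\theta)-U(0)$.

From $(1-e(-x))^{-1}=(1-\ri\cot\pi x)/2$, we obtain
\[
\ri(U_{q_j}+U_{-q_j})=\frac{\cot(\pi|\delta_j|)}{4\pi q_j\sqrt J}
\asymp\frac{a_j}{\sqrt J}\asymp|U_{\pm q_j}|.
\]
The numbers on the left are positive, and their sum over $j\le J$ has order
$a_J\sqrt J$.

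For any other non-zero frequency $m$, let $h<j$ be the least and greatest
indices of a non-zero digit. By \eqref{cf}, we have $|m|\gg q_j$ and
$\|m\theta\|=|\sum_l\eps_l\delta_l|\gg1/q_{h+1}$. Thus
$U_m\ll q_{h+1}/q_j\ll10^{h-j}$. Each pair $(h,j)$ arises from $O(3^{j-h})$
frequencies, so these coefficients have absolute sum $O(J)$. As $a_J\ge J^2$,
we conclude that
\[
|U(0)|\asymp\sum_{m\ne0}|U_m|\asymp a_J\sqrt J.
\]

Every frequency of $U$ satisfies $\|m\theta\|\gg1/q_{J+1}$. Summing geometric
series gives
\[
\frac1{q_{J+2}}\sum_{N=1}^{q_{J+2}}U(N\theta)
\ll\frac{q_{J+1}}{q_{J+2}}a_J\sqrt J\ll\sqrt J.
\]
Consequently, some $N\le q_{J+2}$ has
\[
|U(N\theta)-U(0)|\gg a_J\sqrt J\gg\sqrt J(\log3N)^k.
\]
For large $J$ this contradicts \eqref{birkhoff}, and Theorem~\ref{sharp}
follows.

\section{Concluding remarks}\label{remarks}

\subsection{Littlewood's conjecture}

Let $\bome$ be as in Theorem \ref{main} or \ref{cutoff}, with
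$\fC(\bome)\ne0$. Letting $N\to\infty$ in \eqref{twosided} gives
\[
\sup_{N\in\bN}D_\bome(\balp;N)\asymp_\bome
\Big(\inf_{\bm\ne\bzero}H(\bm)\|\bm\cdot\balp\|\Big)^{-1},
\]
where both sides may be infinite. This makes the equivalence in
\cite[Theorem 1.11]{CT} quantitative. It also shows that Littlewood's
conjecture can be tested on a single fixed weight, such as a product of tent
functions summed over $1\le n\le N$. We do not resolve that conjecture.

\subsection{Lattices with bounded smooth discrepancy}

Let $k\ge3$, let $\Lambda^*$ be the image of $\bZ^k$ under $k$ linear forms of
determinant $1$, and let $F$ be the product of these forms. Conjecture~1.18 of
\cite{CT} concerns lattices and weights satisfying the hypotheses of
\cite[Theorem 1.13]{CT}. It asserts that
\begin{equation}\label{latdisc}
\sup_{\bgam\in\bR^d,\ \brho\in(0,1/2)^d}|E_\bome((\bgam,0),(\brho,N))|
\end{equation}
is unbounded in $N$, unless $F$ is proportional to an integer polynomial. Here
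is a counterexample.

Take the conjugate linear forms $L_1,\ldots,L_k$ attached to an integral basis
of a totally real field of degree $k$, ordered and scaled to have determinant
$1$. There exists $c\in(0,1)$ such that $|L_1\cdots L_k|\ge c$ on
$\bZ^k\setminus\{\bzero\}$. For $t\in(0,1)$, define $\Lambda^*$ by the forms
$L_1+tL_k,L_2,\ldots,L_k$. If $|L_k|<1$ then $|L_1|\le2H(L_1+tL_k)$, and the
case $|L_k|\ge1$ of the following inequality is trivial. Hence
\[
H(\lambda_1,\ldots,\lambda_d)|\lambda_k|\ge c/2
\qquad(\bzero\ne\blam\in\Lambda^*).
\]
The diophantine hypothesis thus holds with $\phi$ constant, and
$\Phi_\Lambda(1,\ldots,1,N)\le2/c$. By Theorem~\ref{lattice}, the quantity
\eqref{latdisc} is bounded.

On the other hand, distinct values of $t$ give non-proportional products $F$.
Only countably many of these can be proportional to integer polynomials, so
the conjecture fails for all other $t$. The example exploits the restriction
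$\rho_i<1/2$, and does not contradict the conjecture of Cassels and
Swinnerton-Dyer \cite{CSD} on products of linear forms.

\end{document}
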